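\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\id}{\operatorname{id}}

\title{Integration and linearization of actions of connected Lie monoids}
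\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J\'o\'zwikowski and Rotkiewicz studied the actions of several monoids which contain the multiplicative reals. We characterize the actions of every connected Lie monoid or supermonoid, real or complex, on manifolds and supermanifolds. They are graded bundles with an infinitesimal action satisfying finitely many explicit equations in each chart. This extends the Lie--Palais theorem to monoids. We then prove that all actions of a connected Lie monoid with zero are locally trivial, or linearizable, exactly when the monoid is a semisimple algebra. As applications we describe all smooth actions of the multiplicative complex numbers, all actions of the monoids of square matrices, and all left and right actions of the monoids of $k$-jets of maps $(\R,0)\to(\R,0)$.
\end{abstract}

\section{Introduction}

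\paragraph*{Motivation}
By a theorem of Grabowski and Rotkiewicz \cite{GR}, a manifold with a smooth action of the monoid $(\R,\cdot)$ is the same thing as a graded bundle. J\'o\'zwikowski and Rotkiewicz \cite{JR} asked what happens for other monoids and for supermanifolds. They proved analogous equivalences for actions of $(\R,\cdot)$ on supermanifolds, for holomorphic actions of $(\CC,\cdot)$, and for the smooth actions of $(\CC,\cdot)$ which they call \emph{nice} \cite[Theorems 5.8, 3.9 and 3.18]{JR}.

Their results on non-commutative monoids are partial. Let $\cG_k$ be the monoid of $k$-jets of maps $(\R,0)\to(\R,0)$. The problem of characterizing its actions is attributed in \cite{JR} to Grabowski. It is solved there for right $\cG_2$-actions of degree at most three and for left $\cG_2$-actions of degree one. For $2\times2$ matrices only necessary conditions are obtained. The difficulty is that infinitesimal data yield an action of the invertible elements, and no general criterion was available for extending it to the whole monoid.

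\paragraph*{Goals}
We consider two questions about an arbitrary connected Lie monoid $S$.
\begin{enumerate}
\item[(P1)] Which infinitesimal actions come from actions of $S$?
\item[(P2)] For which $S$ is every action a locally trivial bundle of model spaces, as it is for $(\R,\cdot)$?
\end{enumerate}
We answer both, in the smooth and in the holomorphic category. The monoid and the space on which it acts may both be supermanifolds. Disconnected monoids and monoids with boundary are not considered.

\paragraph*{Main results}
\begin{itemize}
\item Theorem~\ref{thm:main} answers (P1). With $S$ we associate an element $\delta$ of its Lie algebra and explicit elements $D_I$ of its enveloping algebra, each having a weight. For simply connected $S$, a complete infinitesimal action integrates if and only if $\delta$ acts as the weight vector field of a graded bundle and every coordinate of weight $w$ is killed by the $D_I$ of order at most $w+1$ and weight greater than $w$. If $S$ has a zero, completeness need not be assumed. Corollary~\ref{cor:cover} covers monoids which are not simply connected.

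\item Theorem~\ref{thm:linear} answers (P2). A monoid with zero has this property exactly when it is the multiplicative monoid of a semisimple algebra. In that case every smooth action is isomorphic to a fibrewise linear action on a vector bundle. Every other connected monoid with zero has non-linearizable actions, and uncountably many actions with a single fixed point.

\item Corollary~\ref{cor:complex} classifies the smooth actions of $(\CC,\cdot)$ with no niceness assumption. Corollary~\ref{cor:matrix} characterizes the actions of $n\times n$ matrices. Theorem~\ref{thm:jets} solves Grabowski's problem for all $k$, in all degrees and on both sides. For example, a vector field $X$ of weight $-1$ defines a right $\cG_2$-action if and only if $X^{\lfloor w/2\rfloor+1}y=0$ for each coordinate $y$ of weight $w$. A vector field $Y$ of weight $1$ defines a left action if and only if $Y^{w+1}y=0$.
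\end{itemize}

\paragraph*{Literature}
For groups, (P1) was settled by Palais \cite{Pa}, and for supergroups by Tuynman \cite{Tu} and Bergner \cite{Be}. We use their theorem. Grabowski and L\'opez-Gord\'on \cite{GL} recently gave a direct proof of \cite[Theorem 5.8]{JR}. Jet monoids also appear in the work of Loizides and Meinrenken on weightings \cite{LM}.

For $S=(\R,\cdot)$ our linearization is the known splitting of graded bundles (see \cite{BGG,LM}). The algebraic result closest to Theorem~\ref{thm:linear} is that a smooth reductive algebraic monoid with zero is a product of matrix monoids (see Brion \cite{Br}). The auxiliary Proposition~\ref{prop:lambda} is likewise a differentiable counterpart of facts about algebraic monoids. We also borrow the normal form method for contractions from Sternberg \cite{St}, and use Schur algebras \cite{Gr} for averaging.

\paragraph*{Organization of the paper}
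Section~\ref{sec:prelim} collects basic facts. In Section~\ref{sec:lambda} we construct the one-parameter submonoid which provides the grading. Sections~\ref{sec:main} and~\ref{sec:linear} treat (P1) and (P2), and Section~\ref{sec:jets} treats the monoids $\cG_k$.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Conventions}
Either $\K=\R$ and all maps are smooth, or $\K=\CC$ and all maps are holomorphic. A \emph{manifold} is a finite-dimensional supermanifold without boundary, with Hausdorff and second countable body. It is \emph{ordinary} if it is purely even. Topological terms refer to the body. Vector spaces, algebras and Lie algebras are $\mathbb Z_2$-graded and obey the sign rule. Formulas involving variable points are read in terms of generalized points \cite{CCF}. If the given data are ordinary, so is everything we construct from them.

\paragraph*{Graded bundles and homogeneity structures}
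A \emph{graded bundle} is a fibration $M\to M_0$ covered by \emph{graded charts} $U\times\K^{p|q}$. The coordinates on $U$ have weight $0$, the fibre coordinates have positive integer weights, and the formulas $h_t^*y=t^wy$, for coordinates $y$ of weight $w$, define a global action $h$ of $(\K,\cdot)$. Its generator $\Delta=\sum wy\,\partial_y$ is the \emph{weight vector field}.

Let $V$ be an open union of fibres. A function $f$ on $V$ is \emph{homogeneous of weight} $w$ if $h_t^*f=t^wf$. Differentiating $w$ times at $t=0$ shows that $f$ is then a polynomial in the fibre coordinates, and that it suffices to require the equation for $t\ge0$. Finite sums of homogeneous functions are called \emph{polynomial}. They form an algebra $\Pol(V)$.

The next two statements are known \cite{GR,JR,GL}. We recall the argument because the case of holomorphic supermanifolds is only sketched in \cite{JR}.

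\begin{lemma}\label{lem:rep}
A smooth finite-dimensional representation $\rho$ of $([0,\infty),\cdot)$ has the form $\rho(t)=\sum_{w\ge0}t^w\pi_w$, where the $\pi_w$ are orthogonal idempotents with sum $\id$.
\end{lemma}

\begin{proof}
The Taylor coefficients $\pi_w$ of $\rho$ at $0$ satisfy $\rho(t)\pi_w=\pi_w\rho(t)=t^w\pi_w$, so they are orthogonal idempotents. The restriction $\rho'$ of $\rho$ to their common kernel is flat at $0$. But $\det\rho'(2^{-j})=(\det\rho'(1/2))^j$ and $\det\rho'(1/2)\ne0$, so this kernel is zero.
\end{proof}

\begin{theorem}\label{thm:GR}
Every action $h$ of $(\K,\cdot)$ on a manifold $M$ comes from a graded bundle structure with projection $h_0$.
\end{theorem}

\begin{proof}
Let $m$ be a point of the body fixed by $h_0$, and hence by all $h_t$. For a germ $f$ vanishing at $m$ put $f^{[w]}=\frac1{w!}\partial_t^w h_t^*f|_{t=0}$. Then $h_t^*f^{[w]}=t^wf^{[w]}$. By Lemma~\ref{lem:rep} applied to $T_m^*M$, we can choose coordinates centred at $m$ among these germs. On a small polydisc $U\times B$, where $U$ accounts for the coordinates of weight $0$, the maps $h_t$ with $|t|\le1$ are diagonal. As $t\downarrow0$, the sets $h_t^{-1}(U\times B)$ increase to $h_0^{-1}(U)$. The functions $t^{-w}h_t^*y$ identify them, compatibly, with dilates of $U\times B$. These dilates exhaust $U\times\K^{p|q}$, which gives a graded chart.
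\end{proof}

\begin{lemma}\label{lem:finite}
Let $M$ be a graded bundle.
\begin{enumerate}
\item[(a)] A finite-dimensional $\Delta$-invariant space of functions is spanned by homogeneous functions.
\item[(b)] A finite-dimensional Lie algebra $\mathfrak a$ of vector fields which contains $\Delta$ preserves polynomial functions.
\end{enumerate}
\end{lemma}

\begin{proof}
On a space as in (a) we have $h_t^*=\exp(\Delta\log t)$ for $t>0$. This representation is smooth up to $t=0$, since $h$ is, and Lemma~\ref{lem:rep} applies. For (b), note that $\mathfrak a f$ is finite-dimensional and $\Delta$-invariant when $f$ is homogeneous.
\end{proof}

\paragraph*{Lie monoids and infinitesimal actions}
A \emph{Lie monoid} $S$ is a monoid in the category of manifolds. We write $L_s$ and $R_s$ for its translations. By the inverse function theorem, the invertible elements form an open Lie subgroup. Let $G$ be its identity component and $\fg=T_1S$ its Lie algebra. Each $v\in\fg$ extends to a left-invariant vector field $v^S(s)=sv$ on all of $S$, and each $u\in\cU(\fg)$ to a differential operator $u^S$.

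Actions are unital and, unless stated otherwise, on the right. Left actions are right actions of the opposite monoid. An \emph{infinitesimal action} is a Lie algebra homomorphism $\xi:\fg\to\mathfrak X(M)$, which we extend to $\cU(\fg)$. It is \emph{complete} if the even vector fields $\xi(v)$ have flows defined for all times in $\K$. An action $\alpha:M\times S\to M$ induces a complete infinitesimal action, characterized by
\begin{equation}\label{eq:related}
v^S\alpha^*f=\alpha^*\xi(v)f .
\end{equation}
For a connected Lie group, a map intertwining the infinitesimal actions is equivariant. Moreover, we have the following.

\begin{theorem}[{\cite{Pa}, \cite[Corollary 2]{Be}}]\label{thm:Palais}
A complete infinitesimal action of a connected, simply connected Lie group is induced by an action.
\end{theorem}

\section{On one-parameter submonoids}\label{sec:lambda}

Each monoid studied in \cite{JR} contains an evident copy of $(\R,\cdot)$. The following proposition supplies a substitute in general.

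\begin{proposition}\label{prop:lambda}
For every connected Lie monoid $S$ there is a morphism $\lambda:(\K,\cdot)\to S$ such that, with $e=\lambda(0)$, the map $G\to Se$, $g\mapsto ge$, is a surjective submersion.
\end{proposition}

We need three lemmas. In the first two $S$ is ordinary and connected. The closure $\overline G$ is then a submonoid. We use the fact that the image of a smooth retraction of a connected manifold is a closed connected submanifold \cite[Theorem 1.13]{KMS}.

\begin{lemma}\label{lem:idempotent}
If $S\ne G$, then $\overline G$ contains an idempotent different from $1$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\overline G$ be the set of points $\gamma(0)$, where $\gamma:[0,1]\to S$ is smooth and $\gamma(t)\in G$ for $t>0$. It is a submonoid containing $G$. As $S$ is connected, $G$ is not closed. A coordinate segment from a point of $G$ to a boundary point has a first point outside $G$, so $\Omega\ne G$.

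Let $l(s)$ and $r(s)$ be the ranks of $T_1L_s$ and $T_1R_s$. Clearly $l(xs)\le l(s)$. Also $l(sg)=l(s)$ for $g\in G$, so $l(sx)\le l(s)$ for $x\in\overline G$ by semicontinuity. The symmetric statements hold for $r$. Multiplying two minimizers, we find $s\in\Omega$ which minimizes both $l$ and $r$ on $\Omega$. If $x\in\overline G$ and $l(x)=\dim S$, then $xG$ is open and meets $G$, so $x\in G$. Hence $l(s)<\dim S$.

We claim that $s\Omega\subset sG$. Take $\gamma$ as above and put $c(t)=s\gamma(t)\in\Omega$. By minimality $l(c(t))$ is constant, so the spaces $c(t)\fg$ form a smooth subbundle of $c^*TS$. It contains $\dot c(t)$ for $t>0$, and hence also for $t=0$. Thus $\dot c=cv$ for a smooth $v:[0,1]\to\fg$. Solve $\dot g=gv$, $g(1)=\gamma(1)$, in the group $G$. By uniqueness of solutions $c(t)=sg(t)$ on $[0,1]$, which proves the claim. Likewise $\Omega s\subset Gs$.

In particular $s^2=sg=g's$ with $g,g'\in G$. Put $e=g'^{-1}s^2g^{-1}$. Then $e=g'^{-1}s=sg^{-1}$, so $e^2=e$. Finally $l(e)=l(s)<\dim S$, so $e\ne1$.
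\end{proof}

\begin{lemma}\label{lem:transitive}
There is an idempotent $e\in\overline G$ with $Se=Ge$.
\end{lemma}

\begin{proof}
For any idempotent $f\in\overline G$, the retraction $R_f$ has constant rank on $G$ and rank $\dim Sf$ at $f$. By semicontinuity $G\to Sf$ is a submersion, so $Gf$ is open in $Sf$.

Choose an idempotent $e\in\overline G$ with $\dim Se$ minimal. The retract $eSe$ is a connected Lie monoid with unit $e$. The retraction $Se\to eSe$, $x\mapsto ex$, is a submersion at $e$, so $eGe$ is a neighbourhood of $e$ in $eSe$. Hence $\overline G$ contains the identity component of the unit group of $eSe$. If this component were not all of $eSe$, Lemma~\ref{lem:idempotent} would give an idempotent $f\ne e$ in $eSe\cap\overline G$. Since $ef\ne e$, the set $Sf$ would be a proper closed submanifold of the connected manifold $Se$, contrary to minimality. So $eSe$ is a group contained in $\overline G$.

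Let $x\in Se$ lie in the closure of $Ge$. Put $a=ex\in eSe$ and $f=xa^{-1}\in\overline G$, the inverse being taken in $eSe$. Then $ef=e$ and $fe=f$, so $f$ is idempotent and $Sf=Se$. Thus $Gf$ is open in $Se$. As $R_a$ is a diffeomorphism of $Se$, the set $Gx=Gfa$ is open too. It therefore meets $Ge$, and $x\in Ge$. So $Ge$ is open and closed in $Se$.
\end{proof}

\begin{lemma}\label{lem:contraction}
Let $N$ be an ordinary Lie monoid, and let $e\in N$ be a limit of invertible elements such that $xe=e$ for all $x\in N$. Then there is a morphism $\lambda:(\K,\cdot)\to N$ with $e\lambda(0)=\lambda(0)$.
\end{lemma}

\begin{proof}
Let $B$ be a closed coordinate ball around $e$. As $R_e$ is constant, there is an invertible $g\in B$ such that $R_g$ maps $B$ into its interior with Lipschitz constant $1/2$. Both $g^j$ and $eg^j$ converge to its fixed point $o$. Hence $eo=o$, $xo=xeo=o$ for all $x$, and $|g^j-o|=O(2^{-j})$. In particular $R_g^j\to o$ uniformly on compact sets.

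Put $T=R_g^*$, and let $\fm^k$ denote the functions vanishing to order $k$ at $o$. For $F\in\fm^k$, the function $F(xy)$ vanishes to order $k$ along $y=o$. Therefore
\begin{equation}\label{eq:decay}
T^jF=O(2^{-jk})\quad\text{with all derivatives, uniformly on compact sets.}
\end{equation}
Let $\cA$ be the algebra of functions on $N$ which lie in finite-dimensional $T$-invariant spaces. Grouping the eigenvalues of $T$ by their modulus gives $\cA=\bigoplus_{r>0}\cA_r$, with $\cA_r\cA_{r'}\subset\cA_{rr'}$.

\emph{Every covector at $o$ is the differential of an element of $\cA$.}
Let $\chi$ be the characteristic polynomial of $T$ on $\fm/\fm^2$. Choose $k\ge2$ so that its roots have modulus greater than $2^{-k}$. The primary decomposition of $\fm/\fm^k$ gives a power $q$ of $\chi$ and a function $F_0$ on the interior of $B$, with the prescribed differential, such that $q(T)F_0\in\fm^k$. Expand $1/q(\zeta)=\sum c_j\zeta^j$ at $0$. By \eqref{eq:decay} the series in
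\[
F=F_0-\sum_{j\ge0}c_jT^jq(T)F_0
\]
converges. We get $q(T)F=0$ and $d_oF=d_oF_0$. Choose a polynomial $Q$ with $\zeta Q(\zeta)\equiv1$ modulo $q$. For large $j$ the value $(Q(T)^jF)(xg^j)$ is defined and independent of $j$. It extends $F$ to a function on $N$ killed by $q(T)$.

Consequently there are $z^i\in\cA_{r_i}$, $1\le i\le n$, whose differentials form a basis of $T_o^*N$. Here $r_i\le1/2$, so $z^i(o)=0$.

\emph{We have $\cA=\K[z]$, and $z:N\to\K^n$ is an isomorphism.}
Let $F\in\cA_r$ and $2^{-k}<r$. Write $F$ as a polynomial in $z$ plus a remainder in $\cA\cap\fm^k$. This space is $T$-invariant, so the $\cA_r$-component of the remainder lies in $\fm^k$. It vanishes by \eqref{eq:decay}. Thus $F$ is the $\cA_r$-component of a polynomial in $z$, and so is itself such a polynomial. It follows that $z\circ R_g=\Psi\circ z$ for a polynomial automorphism $\Psi$ of $\K^n$. Since $r_i<1$, we have $\Psi^j\to0$ locally uniformly. Now $z=\Psi^{-j}\circ z\circ R_g^j$ for all $j$, and $z$ is a local isomorphism at $o$. Hence it is a global one.

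The $r_i$ generate a free abelian subgroup of $\R_{>0}$, and the homomorphism $-\log$ is positive at each $r_i$. Approximating it by a rational one and clearing denominators, we get a homomorphism $\varphi$ to $\mathbb Z$ with all $\varphi(r_i)>0$. Define an action of $(\K,\cdot)$ on $N$ by $h_t^*z^i=t^{\varphi(r_i)}z^i$. Then $h_t^*$ is a scalar on each $\cA_r$. Every $L_x^*$ commutes with $T$ and so preserves $\cA_r$. Hence $h_t$ commutes with $L_x$, and $h_t(x)=x\,h_t(1)$. Thus $\lambda(t)=h_t(1)$ is a morphism, and $\lambda(0)=o$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lambda}]
Let $S$ be ordinary, and take $e$ from Lemma~\ref{lem:transitive}. The map $R_e:S\to Se$ is a submersion, since it is $G$-equivariant and its target is homogeneous. So $N=\{x:xe=e\}$ is a Lie submonoid. If $g_j\to e$ with $g_j\in G$, then $g_je=k_je$ with $k_j\to1$ in $G$. The elements $k_j^{-1}g_j$ are invertible in $N$ and tend to $e$. Lemma~\ref{lem:contraction} now gives $\lambda$, and
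\[
S\lambda(0)=Se\lambda(0)=Ge\lambda(0)=G\lambda(0).
\]

For general $S$, take the morphism $\lambda$ so constructed for the body, and put $e=\lambda(0)$. By Theorem~\ref{thm:GR}, the maps $R_{\lambda(t)}$ make $R_e:S\to Se$ a graded bundle. Its restriction to the open set $G$ is a submersion, and it is surjective on bodies.
\end{proof}

\section{On actions of an arbitrary connected monoid}\label{sec:main}

\paragraph*{The operators $D_I$}
Let $S$ be a connected Lie monoid. Fix any $\lambda$ as in Proposition~\ref{prop:lambda}, and put
\[
e=\lambda(0),\qquad N=\{x\in S:xe=e\},\qquad \fn=T_1N,\qquad \delta=\dot\lambda(1)\in\fn .
\]
The submonoid $N$ is a fibre of the graded bundle $S\to Se$. So it has global coordinates $z^i$ of weights $w_i\ge1$, meaning that $z^i(x\lambda(t))=t^{w_i}z^i(x)$. Let $P=\K[z]$, and let $P_{\le w}$ be the span of the monomials of weight at most $w$. If $S$ has a zero, then $0\in Se=Ge$, so $e=0$ and $N=S$.

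By the Poincar\'e--Birkhoff--Witt theorem, the functionals $F\mapsto(u^NF)(1)$ identify $\cU(\fn)$ with the distributions on $N$ supported at $1$. For $I=(i_1,\dots,i_\ell)$ define $D_I\in\cU(\fn)$ by
\[
(D_I^NF)(1)=\frac{\partial^\ell F}{\partial z^{i_1}\cdots\partial z^{i_\ell}}(1).
\]
Its \emph{order} is $\ell(I)=\ell$ and its \emph{weight} is $w(I)=w_{i_1}+\dots+w_{i_\ell}$. Let $J_w$ be the span of the $D_I$ with $w(I)>w$. It consists of the distributions vanishing on $P_{\le w}$.

\begin{lemma}\label{lem:necessary}
\begin{enumerate}
\item[(a)] Let $\alpha$ be an action of $N$ on $M$, with infinitesimal action $\xi$. Then $\lambda$ makes $M$ a graded bundle with weight vector field $\xi(\delta)$, and $N$ preserves its fibres. If $f$ is homogeneous of weight $w$ on an open union of fibres $V$, then $\xi(J_w)f=0$ and $\alpha^*f\in\Pol(V)\otimes P_{\le w}$. In particular, the multiplication of $N$ is polynomial.
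\item[(b)] $J_w$ is a left ideal, generated by the $D_I$ with $w(I)>w$ and $\ell(I)\le w+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use Theorem~\ref{thm:GR} and the identity $(m\cdot x)\cdot e=m\cdot e$. The function $f(m\cdot x)$ is homogeneous of weight $w$ in $x$, so it is a polynomial of weight $w$ in $z$. By \eqref{eq:related}, its derivatives at $x=1$ are the functions $\xi(D_I)f$. These vanish for $w(I)>w$, and they are polynomial by Lemma~\ref{lem:finite}(b).

(b) By (a) for $M=N$, the space $J_w$ consists of those $u$ for which $u^N$ kills $P_{\le w}$. So it is a left ideal. Let $J'\subset J_w$ be the left ideal with the stated generators. It contains every $D_I$ of order $w+1$, and their symbols span $\operatorname{Sym}^{w+1}\fn$. By induction on the order, every element of $\cU(\fn)$ is congruent modulo $J'$ to one of order at most $w$. An element of $J_w$ of order at most $w$ is a linear combination of the generators. Hence $J'=J_w$.
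\end{proof}

\paragraph*{The main result}

\begin{theorem}\label{thm:main}
Let $S$ be a connected, simply connected Lie monoid. An infinitesimal action $\xi$ on a manifold $M$ is induced by an action of $S$ if and only if
\begin{enumerate}
\item[(I1)] $\xi$ is complete;
\item[(I2)] $\xi(\delta)$ is the weight vector field of a graded bundle structure on $M$;
\item[(I3)] in some graded atlas, every coordinate $y$ of weight $w\ge0$ satisfies
\[
\xi(D_I)y=0\qquad\text{whenever } w(I)>w \text{ and } \ell(I)\le w+1 .
\]
\end{enumerate}
A map between two $S$-manifolds is equivariant if and only if it intertwines the infinitesimal actions. Thus the category of $S$-manifolds is isomorphic to the category of pairs $(M,\xi)$ satisfying (I1)--(I3).

A connected Lie monoid with zero is always simply connected, and for such a monoid (I1) can be omitted.
\end{theorem}

We first integrate the action of $\fn$, which requires no flows.

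\begin{lemma}\label{lem:integrateN}
An infinitesimal action of $\fn$ satisfying (I2) and (I3) is induced by an action of $N$.
\end{lemma}

\begin{proof}
Let $V=U\times\K^{p|q}$ be a chart of the atlas. Call $F\in\cO(V)\otimes P$ an \emph{orbit function} of $f\in\cO(V)$ if
\[
(u^NF)|_{V\times\{1\}}=\xi(u)f\qquad\text{for all }u\in\cU(\fn).
\]
There is at most one, because a polynomial is determined by its Taylor series. By the Leibniz rule, a product of orbit functions is the orbit function of the product. Moreover, $v^NF$ is the orbit function of $\xi(v)f$.

For $w=0$, condition (I3) says that $\xi(\fn)$ is vertical. So every function on $U$ is its own orbit function. Let $y$ be a fibre coordinate of weight $w$. By (I3) and Lemma~\ref{lem:necessary}(b), the map $u\mapsto\xi(u)y$ factors through $\cU(\fn)/J_w=(P_{\le w})^*$. Its values lie in $\Pol(V)$ by Lemma~\ref{lem:finite}(b). So $y$ has an orbit function in $\Pol(V)\otimes P_{\le w}$.

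Taking orbit functions is therefore a homomorphism of $\cO(U)$-algebras
\[
\alpha^*:\Pol(V)\to\Pol(V)\otimes P .
\]
It defines a map $\alpha:V\times N\to V$ over $U$, with $\alpha(m,1)=m$, which satisfies \eqref{eq:related} for $v\in\fn$.

For $f\in\Pol(V)$, both $f(\alpha(\alpha(m,x),x'))$ and $f(\alpha(m,xx'))$ are polynomials in $(x,x')$. Apply a distribution $u'\in\cU(\fn)$ in $x'$, and then a distribution $u\in\cU(\fn)$ in $x$. In both cases the result is $\xi(uu')f$. So the two polynomials are equal, and $\alpha$ is an action. By uniqueness of orbit functions, the actions on different charts agree on overlaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by Lemma~\ref{lem:necessary}. If $S$ has a zero, then $S=N$ is contractible, and (I2) and (I3) suffice by Lemma~\ref{lem:integrateN}.

In general, assume (I1)--(I3). Let $p:\widetilde G\to G$ be the universal covering. Theorem~\ref{thm:Palais} gives an action $(m,g)\mapsto mg$ of $\widetilde G$, and Lemma~\ref{lem:integrateN} gives an action $(m,x)\mapsto m\cdot x$ of $N$. We shall glue them.

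The stabilizer $H\subset\widetilde G$ of $e\in Se$ has Lie algebra $\fn$, and $p(H)\subset N$. The quotient $\widetilde G/H=Se$ is a deformation retract of $S$. It is thus simply connected, so $H$ is connected. Hence $mh=m\cdot p(h)$ for $h\in H$.

The map $\widetilde G\times N\to S$, $(g,x)\mapsto p(g)x$, has a section near every point of $S$. Indeed, choose $g$ with $p(g)e=se$ by means of a local section of $\widetilde G\to Se$, and put $x=p(g)^{-1}s$. Suppose that $p(g)x=p(g')x'$. Multiplying by $e$ gives $g'=gh$ with $h\in H$, and then $x=p(h)x'$. Hence $(mg)\cdot x=(mg')\cdot x'$. So the formula
\[
\alpha(m,p(g)x)=(mg)\cdot x
\]
defines a map $\alpha:M\times S\to M$. By construction
\begin{equation}\label{eq:two}
\alpha(mg,s)=\alpha(m,p(g)s),\qquad \alpha(m,s)\cdot x=\alpha(m,sx).
\end{equation}

Next we prove \eqref{eq:related} for all $v\in\fg$. Let $f$ be homogeneous on a graded chart $V$. By the second identity in \eqref{eq:two}, $\alpha^{-1}(V)$ is a union of fibres of the graded bundle $M\times S\to M\times Se$, and $\alpha^*$ preserves homogeneous functions. Lemma~\ref{lem:finite}(b), applied on $V$ and on $\alpha^{-1}(V)$, shows that
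\[
E=v^S\alpha^*f-\alpha^*\xi(v)f
\]
is polynomial along the fibres. It vanishes near $V\times\{1\}$, where $\alpha$ is the action of $\widetilde G$. Hence it vanishes on $V\times N$. The first identity in \eqref{eq:two} and the left invariance of $v^S$ give $E(m,p(g)x)=E(mg,x)$. So $E=0$.

Since $\widetilde G$ is connected, it follows that $\alpha(m,s)g=\alpha(m,sp(g))$. Together with the second identity in \eqref{eq:two}, this gives $\alpha(\alpha(m,s),s')=\alpha(m,ss')$ for $s'=p(g)x$. Thus $\alpha$ is an action inducing $\xi$.

Finally, let $\Phi:M\to M'$ intertwine the infinitesimal actions of two actions $\alpha$ and $\alpha'$. It is $G$-equivariant, so it commutes with $\lambda(t)$ for $t>0$, and by continuity for $t=0$. Thus it pulls homogeneous functions back to homogeneous functions. For a graded coordinate $f$ on $M'$, both $(\Phi\times\id)^*\alpha'^*f$ and $\alpha^*\Phi^*f$ restrict over $N$ to orbit functions of $\Phi^*f$. They agree, so $\Phi$ is $N$-equivariant. As $S=GN$, it is $S$-equivariant. The converse is clear. Taking $\Phi=\id$ shows that $\xi$ determines the action.
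\end{proof}

For any connected $S$, the multiplication lifts to the universal covering $\widetilde S$. The fibre $\Gamma\simeq\pi_1(S)$ over $1$ is a group, and multiplication by its elements gives the deck transformations. An action of $\widetilde S$ therefore descends to $S$ exactly when $\Gamma$ acts trivially.

\begin{corollary}\label{cor:cover}
The actions of a connected Lie monoid $S$ correspond bijectively to the infinitesimal actions which satisfy (I1)--(I3) for $\widetilde S$ and for which $\Gamma$ acts trivially.
\end{corollary}

\begin{example}
If $S$ is a group, then $N=\{1\}$ and only (I1) remains. If $N=(\K,\cdot)$, condition (I3) reads $\Delta(\Delta-1)\cdots(\Delta-w)y=0$ and always holds. This is the case for the monoid of maps $\theta\mapsto a\theta+\beta$ of $\R^{0|1}$, with $\lambda(t)(\theta)=t\theta$. Its right actions are thus graded bundles with an odd vector field $Q$ of weight $1$ such that $Q^2=0$. This recovers an observation of Kontsevich and \v Severa (see \cite{KS}).
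\end{example}

\section{On linearization and local triviality}\label{sec:linear}

\paragraph*{Monoids with zero}
Suppose that the action of $S$ on itself admits an invariant retraction $\pi$ onto its fixed points. Then $\pi$ is constant, and its value is a zero of $S$. So question (P2) concerns monoids with zero. For such a monoid, every $S$-manifold $M$ is a graded bundle over its fixed locus $M_0=M\cdot0$, and $S$ preserves the fibres.

\begin{theorem}\label{thm:linear}
For a connected Lie monoid $S$ with zero, the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is the multiplicative monoid of a finite-dimensional semisimple associative $\K$-algebra.
\item[(ii)] Every $S$-manifold is, locally over $M_0$, equivariantly isomorphic to the product of the base and a fibre.
\item[(iii)] Every $S$-manifold for which $M_0$ is a point is isomorphic to a linear representation.
\item[(iv)] Up to isomorphism, there are only countably many $S$-manifolds for which $M_0$ is a point.
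\end{enumerate}
If these conditions hold and $\K=\R$, then every $S$-manifold is equivariantly isomorphic to the normal bundle of $M_0$.
\end{theorem}

Condition (i) includes the monoids of supermatrices, although the representations of the supergroups $\operatorname{GL}(m|n)$ are in general not completely reducible.

By a \emph{module} we mean a finite-dimensional linear right representation of $S$. Maps of modules are even. A module is \emph{positive} if $0$ acts as zero. Every module is canonically the sum of a trivial and a positive one. The proof passes through the condition
\begin{enumerate}
\item[(E)] the tensor product of any two positive modules is projective.
\end{enumerate}

\begin{lemma}\label{lem:averaging}
Condition (i) implies (ii), (iii), (iv) and the last assertion of Theorem~\ref{thm:linear}.
\end{lemma}

\begin{proof}
Let $A$ be the algebra, and take $\lambda(t)=t1$. The functions of weight $w$ on $M$ form a locally free sheaf $\cO_w$ of finite rank on $M_0$. As $\lambda$ is central, $\alpha^*$ maps $\cO_w$ to $\cO_w\otimes P_w$, where $P_w$ is the coalgebra of homogeneous polynomials of degree $w$ on $A$. Such a coaction amounts to an $\cO_{M_0}$-linear action of the dual algebra $B_w=(A^{\otimes w})^{\mathfrak S_w}$.

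The algebra $B_w$ is semisimple. Indeed, $A^{\otimes w}$ is semisimple (for graded algebras, complexify and use \cite{Wa}). So is $A^{\otimes w}\rtimes\mathfrak S_w$, by Maschke's argument, and $B_w$ is its corner at the symmetrizing idempotent. Thus $B_w$ has a separability idempotent $\sum a_i\otimes b_i$, which we may replace by its even part. The averaging $\phi\mapsto\sum a_i\phi b_i$ turns even $\cO_{M_0}$-linear maps into equivariant ones and fixes those which are already equivariant.

For $w\ge1$, let $\mathcal C_w$ be the quotient of $\cO_w$ by the span of the products of two functions of positive weight. It is locally free on the coordinates of weight $w$, and $\bigoplus_w\mathcal C_w$ is the conormal sheaf of $M_0$. The projection $\cO_w\to\mathcal C_w$ has local sections, and a global one if $\K=\R$. Averaging gives equivariant sections. They define an equivariant map from $M$ to the normal bundle, locally over $M_0$ if $\K=\CC$. In graded coordinates this map adds to each $y$ a polynomial in fibre coordinates of lower weight. So it is an isomorphism.

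This proves (iii) and the last assertion. It also proves (iv), since each $B_w$ has finitely many simple modules. For (ii), choose near $m\in M_0$ a linear map $\cO_{M_0}\otimes\mathcal C_w|_m\to\mathcal C_w$ which is the identity at $m$. Its average is still the identity at $m$, so it is an equivariant trivialization near $m$.
\end{proof}

\begin{lemma}\label{lem:toE}
Each of (ii), (iii) and (iv) implies (E).
\end{lemma}

\begin{proof}
Suppose that (E) fails. Then there are positive modules $Z,Z',W$ and a non-split extension $C$ of $Y=Z\otimes Z'$ by $W$. Write $C=W\oplus Y$, with the action
\[
(u,y)s=(us+\beta(y,s),\,ys).
\]
Being non-split means that $\beta$ is not of the form $b(y)s-b(ys)$ with $b:Y\to W$ linear.

Replacing $\beta$ by $c\beta$, $c\in\K$, gives an action on $\K\times C$ with fixed locus $\K$. Its fibre is $W\oplus Y$ for $c=0$ and is isomorphic to $C$ for $c\ne0$. These modules are not isomorphic: $\id_Y$ does not lift to $C$, so
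\[
\dim\operatorname{Hom}(Y,C)<\dim\operatorname{Hom}(Y,W)+\dim\operatorname{Hom}(Y,Y).
\]
The derivative at the origin of an equivariant isomorphism of fibres would be an isomorphism of modules. Hence (ii) fails.

Next let $V=Z^n\oplus Z'^n\oplus W^n$, with points $m=(z_a,z'_b,u_c)$. For $\tau\in\K^{n^3}$, let $q_\tau(m,s)\in W^n$ have the components
\[
\sum_{a,b}\tau_{abc}\,\beta(z_a\otimes z'_b,s),\qquad c=1,\dots,n .
\]
The formula $m\cdot s=ms+q_\tau(m,s)$ defines an $S$-manifold $M^\tau$ whose fixed locus is the origin.

Consider the quadratic maps $V\to V$ with coefficients in $P_{\le k}$. Take $k$ so large that they include all $q_\tau$ and all \emph{coboundaries} $Q(m)s-Q(ms)$, where $Q:V\to V$ is quadratic. Let $\mathcal H$ be the quotient of this finite-dimensional space by the coboundaries. The group $\operatorname{Aut}_S(V)$ acts linearly on $\mathcal H$. The linear map $\tau\mapsto[q_\tau]\in\mathcal H$ is injective. Indeed, if $q_\tau$ is a coboundary, the part of its $u_c$-component which is bilinear in $(z_a,z'_b)$ shows that $\tau_{abc}\beta$ defines a split extension. So $\tau_{abc}=0$.

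Let $\Phi:M^\tau\to M^{\tau'}$ be an isomorphism, with Taylor expansion $L+\Phi_2+\cdots$ at the origin. The terms of order one and two in the equivariance condition give $L\in\operatorname{Aut}_S(V)$ and
\[
Lq_\tau(m,s)+\Phi_2(ms)=\Phi_2(m)s+q_{\tau'}(Lm,s).
\]
Thus $[q_\tau]$ and $[q_{\tau'}]$ lie in one orbit. A linearizable $M^\tau$ is isomorphic to its tangent module, which is the case $\tau'=0$. This forces $\tau=0$, so (iii) fails.

The orbits have dimension $O(n^2)$, whereas the classes $[q_\tau]$ fill a subspace of dimension $n^3$. Project linearly onto this subspace. For large $n$, Sard's theorem shows that countably many orbits cannot cover it. So (iv) fails.
\end{proof}

\begin{lemma}\label{lem:fromE}
Condition (E) implies (i).
\end{lemma}

\begin{proof}
We first linearize the right action of $S$ on itself. Let $\fm\subset P$ be the ideal of $0$, and let $V=T_0S$, a positive module. The module $(\fm/\fm^{k+1})^*$ contains $V$, and the quotient has a filtration with factors $\operatorname{Sym}^jV$, $2\le j\le k$. These are summands of $V^{\otimes j}$, so they are projective by (E). Hence there is a section $\sigma:\fm/\fm^2\to\fm/\fm^{k+1}$ commuting with right translations.

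Let $d=\max w_i$. As the multiplication is polynomial, $\fm\cap P_{\le d}$ lies in a finite-dimensional right-invariant subspace $F\subset\fm$. Take $k$ with $F\cap\fm^{k+1}=0$. Since $\sigma$ preserves weights, its image lies in that of $F$. So $\sigma$ lifts equivariantly to $F$. The lift defines an equivariant map $S\to V$ whose derivative at $0$ is the identity. It preserves weights, so it is triangular and hence an isomorphism. We may therefore assume that $S=V$ and that $xy$ is linear in $x$.

We shall use the following observation twice. Let $\overline V$ be the graded module associated with a filtration of $V$ by submodules. \emph{If $v\in\fg=V$ acts as zero on $\overline V$, then $v=0$.} Indeed, (E) gives $\overline V\otimes V\simeq\overline V\otimes\overline V$. So $v$ acts as zero on $\overline V\otimes V$, and hence on $V$. But it sends $1\in V$ to $v$.

We have $(t1)y=ty$, so $t\mapsto t1$ is a morphism. By Lemma~\ref{lem:rep}, $V=\bigoplus_{j\ge1}V_j$, where $x(t1)=t^jx$ for $x\in V_j$. For such $x$, associativity gives $x(ty)=t^jxy$. Writing $y=\sum y_i$ with $y_i\in V_i$, we obtain
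\[
(xy)(t1)=x\Big(\sum_i t^iy_i\Big)=t^j\,x(y_1+ty_2+\cdots).
\]
Thus the spaces $V_{\ge j}$ are submodules, and the action of $y$ on their successive quotients depends only on $y_1$. By the observation, $V_{\ge2}=0$. So $xy$ is homogeneous of degree one in $y$, and hence linear in $y$. In other words, $V$ is an associative algebra. Applying the observation to the filtration by the powers of its radical shows that the radical is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Combine Lemmas~\ref{lem:averaging}, \ref{lem:toE} and~\ref{lem:fromE}.
\end{proof}

\paragraph*{Smooth actions of the monoid of complex numbers}

\begin{corollary}\label{cor:complex}
Every connected real manifold with a smooth action of $(\CC,\cdot)$ is equivariantly isomorphic to a finite Whitney sum
\[
\bigoplus_{p>q\ge0}E_{p,q}\ \oplus\ \bigoplus_{p\ge1}E_{p,p}\ \longrightarrow\ M_0 .
\]
Here $E_{p,q}$ is a complex vector bundle for $p>q$ and a real one for $p=q$, and $\zeta\in\CC$ acts on it as $\zeta^p\bar\zeta^{\,q}$. The action determines $M_0$ and these bundles up to isomorphism.
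\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:linear} to the real algebra $\CC$. The functions $\zeta^p\bar\zeta^{\,q}$ with $p+q=w$ are multiplicative and form a basis of $P_w\otimes\CC$. So $B_w$ is a product of one copy of $\CC$ for each $p>q$ and, if $w$ is even, one copy of $\R$. This decomposes the normal bundle canonically.
\end{proof}

An action is nice in the sense of \cite{JR} if $\exp(\pi i/(p+q))$ acts as $-1$ on each $E_{p,q}$. This means exactly that $E_{p,q}=0$ for all $q>0$.

\paragraph*{Actions of the monoids of matrices}

\begin{corollary}\label{cor:matrix}
An infinitesimal action $\xi$ of $\mathfrak{gl}_n(\K)$ is induced by an action of the monoid of $n\times n$ matrices if and only if each diagonal matrix unit $E_{ii}$ acts as the weight vector field of a graded bundle structure.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:GR}. Conversely, let $h^1,\dots,h^n$ be the corresponding actions of $(\K,\cdot)$. A map intertwining a weight vector field with itself commutes with the associated action. Apply this first to $h^j_t$ with $t>0$, and then to $h^i_t$ with arbitrary $t$. We find that the $h^i$ commute. So $h_t=h_t^1\cdots h_t^n$ is an action, and (I2) holds for $\lambda(t)=t1$.

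Let $f$ have weight $w$ on a graded chart. Then $(h^1_{t_1}\cdots h^n_{t_n})^*f$ is a homogeneous polynomial of degree $w$ in $(t_1,\dots,t_n)$. So $f$ is a sum of joint eigenfunctions of the $\xi(E_{ii})$, with non-negative integer eigenvalues adding up to $w$. Since $\delta$ is central, $\mathfrak{gl}_n$ preserves the functions of weight $w$. There are finitely many such eigenvalues, so the root vectors act nilpotently on these functions. Hence $f$ generates a finite-dimensional module. It is a sum of simple modules whose highest weights are partitions of $w$. All of these occur in $P_w$ \cite{Gr}, so they are killed by $J_w$. This is (I3).
\end{proof}

For $n=2$ this shows that the necessary conditions of \cite[Lemma 4.7]{JR} are also sufficient, contrary to a remark in the introduction of that paper.

\section{Actions of the monoids $\cG_k$}\label{sec:jets}

\paragraph*{The operators $D_I$ for jets}
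Write an element of $\cG_k$ as $\phi=\sum_{j=0}^{k-1}a_jt^{j+1}$. The product is composition modulo $t^{k+1}$. Let $v_j=\partial_{a_j}|_1$. We take for $\lambda$ the inclusion of the linear maps, so that $\delta=v_0$. Differentiating $\phi(t+\varepsilon t^{j+1})$ gives
\[
v_j^S=\sum_i(i+1)a_i\,\partial_{a_{i+j}},\qquad [v_i,v_j]=(i-j)v_{i+j}.
\]
Here and below, terms with an index $\ge k$ are zero. For $I=(i_1,\dots,i_\ell)$, let $I+_pj$ be obtained by adding $j$ to the $p$-th entry. The Leibniz rule, applied to $v_j^SF$ at $1$, gives
\begin{equation}\label{eq:recursion}
D_{(I,j)}=D_Iv_j-\sum_p(i_p+1)D_{I+_pj}.
\end{equation}
Accordingly, given vector fields $X_j$ or $Y_j$ for $1\le j\le k-1$, we put $X_\emptyset=Y_\emptyset=\id$ and
\[
X_{(I,j)}=X_IX_j-\sum_p(i_p+1)X_{I+_pj},\qquad
Y_{(I,j)}=Y_jY_I-\sum_p(i_p+1)Y_{I+_pj}.
\]
For instance, $X_{(1,1)}=X_1^2-2X_2$. Up to normalization, these expressions are the Landweber--Novikov operations of cobordism theory.

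\paragraph*{Left and right actions}

\begin{theorem}\label{thm:jets}
In the following, $I$ runs over the sequences with entries in $\{1,\dots,k-1\}$, and $y$ over the coordinates of a graded atlas, with $w\ge0$ the weight of $y$.
\begin{itemize}
\item Right $\cG_k$-actions correspond bijectively to graded bundles with even vector fields $X_j$ of weight $-j$, $1\le j\le k-1$, such that $[X_i,X_j]=(i-j)X_{i+j}$ and
\[
X_Iy=0\quad\text{whenever}\quad\sum_p(i_p+1)>w .
\]
\item Left $\cG_k$-actions correspond bijectively to graded bundles with even vector fields $Y_j$ of weight $j$, $1\le j\le k-1$, such that $[Y_i,Y_j]=(j-i)Y_{i+j}$ and
\[
Y_Iy=0\quad\text{whenever}\quad\ell(I)=w+1 .
\]
\end{itemize}
In both cases the equivariant maps are the morphisms of graded bundles which intertwine these vector fields.
\end{theorem}

\begin{proof}
The monoid $\cG_k$ has a zero. The conditions on weights and brackets say that the given fields, together with $\Delta$, form an infinitesimal action satisfying (I2). By \eqref{eq:recursion}, $\xi(D_I)$ equals $X_I$ for a right action. For a left action, where products are reversed, it equals $Y_I$.

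The coordinate $a_j$ has weight $j+1$ for $\cG_k$ and weight $1$ for the opposite monoid. So the stated equations are necessary by Lemma~\ref{lem:necessary}. By Theorem~\ref{thm:main}, it remains to deduce from them the equations of (I3) in which some indices are $0$. As $D_I$ is symmetric in its indices, we may put the zeros last.

For a right action, \eqref{eq:recursion} gives $\xi(D_{(I,0)})y=(w-w(I))\,\xi(D_I)y$. So appending $r$ zeros to a sequence $I$ of positive indices multiplies $X_Iy$ by
\[
(w-w(I))(w-w(I)-1)\cdots(w-w(I)-r+1).
\]
If $w(I)+r>w$, then either $w(I)>w$ and $X_Iy=0$, or this product vanishes.

For a left action, (I3) involves only sequences of length $w+1$. The function $\xi(D_I)y$ has weight $w+\sum_p i_p$, so \eqref{eq:recursion} gives $\xi(D_{(I,0)})y=(w-\ell(I))\,\xi(D_I)y$. This vanishes when $(I,0)$ has length $w+1$.
\end{proof}

\begin{corollary}
Right $\cG_2$-actions are graded bundles with an even vector field $X$ of weight $-1$ such that $X^{\lfloor w/2\rfloor+1}y=0$ for every coordinate $y$ of weight $w$. Left $\cG_2$-actions are graded bundles with an even vector field $Y$ of weight $1$ such that $Y^{w+1}y=0$ for every such $y$.
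\end{corollary}

\begin{proof}
For $k=2$ we have $X_I=X_1^{\ell(I)}$ and $Y_I=Y_1^{\ell(I)}$.
\end{proof}

In degree at most three, the first statement is \cite[Lemma 4.5]{JR}. On a vector bundle, the second says that $Y(v)=v\bullet v$ for a symmetric fibrewise product with $v\bullet(v\bullet v)=0$, which is \cite[Lemma 4.6]{JR}.

\begin{thebibliography}{KMS}

\bibitem[Be]{Be} H.~Bergner, \emph{Globalizations of infinitesimal actions on supermanifolds}, J. Lie Theory \textbf{24} (2014); arXiv:1309.5744.

\bibitem[Br]{Br} M.~Brion, \emph{Local structure of algebraic monoids}, Mosc. Math. J. \textbf{8} (2008); arXiv:0709.1255.

\bibitem[BGG]{BGG} A.~J.~Bruce, K.~Grabowska and J.~Grabowski, \emph{Linear duals of graded bundles and higher analogues of (Lie) algebroids}, J. Geom. Phys. \textbf{101} (2016); arXiv:1409.0439.

\bibitem[CCF]{CCF} C.~Carmeli, L.~Caston and R.~Fioresi, \emph{Mathematical Foundations of Supersymmetry}, European Mathematical Society, 2011.

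\bibitem[GL]{GL} J.~Grabowski and A.~L\'opez-Gord\'on, \emph{Homogeneity actions, N-manifolds, and the Frobenius theorem}, arXiv:2606.27135.

\bibitem[GR]{GR} J.~Grabowski and M.~Rotkiewicz, \emph{Graded bundles and homogeneity structures}, J. Geom. Phys. \textbf{62} (2012), 21--36.

\bibitem[Gr]{Gr} J.~A.~Green, \emph{Polynomial Representations of $GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem[JR]{JR} M.~J\'o\'zwikowski and M.~Rotkiewicz, \emph{A note on actions of some monoids}, Differential Geom. Appl. \textbf{47} (2016), 212--245; arXiv:1602.02028.

\bibitem[KS]{KS} D.~Kochan and P.~\v Severa, \emph{Differential gorms, differential worms}, arXiv:math/0307303.

\bibitem[KMS]{KMS} I.~Kol\'a\v r, P.~W.~Michor and J.~Slov\'ak, \emph{Natural Operations in Differential Geometry}, Springer, 1993.

\bibitem[LM]{LM} Y.~Loizides and E.~Meinrenken, \emph{Differential geometry of weightings}, arXiv:2010.01643.

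\bibitem[Pa]{Pa} R.~S.~Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. \textbf{22} (1957).

\bibitem[St]{St} S.~Sternberg, \emph{Local contractions and a theorem of Poincar\'e}, Amer. J. Math. \textbf{79} (1957), 809--824.

\bibitem[Tu]{Tu} G.~M.~Tuynman, \emph{Integrating infinitesimal (super) actions}, arXiv:1302.2823.

\bibitem[Wa]{Wa} C.~T.~C.~Wall, \emph{Graded Brauer groups}, J. Reine Angew. Math. \textbf{213} (1964), 187--199.

\end{thebibliography}
\end{document}
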